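\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\RP}{\mathbb{RP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal A}
\newcommand{\Per}{\mathcal P}
\newcommand{\St}{\mathcal S}
\newcommand{\Arr}{\mathfrak A}
\newcommand{\eps}{\varepsilon}
\newcommand{\heading}[1]{\par\medskip\centerline{\bf #1}\nopagebreak\medskip}

\begin{document}

\centerline{\bf Periodic arrangements and sharp bounds for the numbers}
\centerline{\bf of regions and vertices in pseudoline arrangements}

\medskip
{\small
Let $t_i$ count the points that lie on exactly $i$ of $n$ pseudolines in the real projective plane. For bounded multiplicities we prove that a homogeneous linear inequality between the $t_i$ holds up to $o(n^2)$ if and only if it holds exactly for all doubly periodic arrangements. Together with a sharpening of Shnurnikov's inequality, this shows that the least number of regions is $(\frac27+o(1))n^2$ for multiplicities at most four and $(\frac14+o(1))n^2$ for multiplicities at most six. The greatest number of fourfold points is $(\frac1{14}+o(1))n^2$. We also show that, for bounded multiplicities, Dirac's problem for pseudolines has the same asymptotic answer as its averaged version. This yields arrangements with at most $(\frac{33}{89}+o(1))n$ vertices on every pseudoline, improving the bound $4n/9$ of Lund, Purdy and Smith.

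}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A {\it pseudoline} is a one-sided simple closed curve in $\RP^2$. An {\it arrangement} is a set of $n$ pseudolines, not all through one point, any two of which have exactly one common point and cross there. It divides the plane into $v$ vertices, $e$ edges and $f$ regions. The {\it multiplicity} of a vertex is the number of pseudolines through it, and $t_i$ is the number of vertices of multiplicity $i$. Counting pairs and using Euler's formula gives
\begin{equation}\label{count}
n(n-1)=\sum i(i-1)t_i,\quad v=\sum t_i,\quad e=\sum it_i,\quad f=1+\sum(i-1)t_i .
\end{equation}
Let $r$ be the largest number of vertices on one pseudoline, so that $r\ge e/n$. Let $\Arr(n,m)$ be the set of arrangements of $n$ pseudolines with all multiplicities at most $m$. We study two classical questions (see \cite{Gr} and \cite[Ch.~7]{BMP}).

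\begin{itemize}
\item Which linear inequalities do the numbers $t_i$ satisfy?
\item How small can $f$, $v$ and $r$ be for given $n$ and $m$?
\end{itemize}

\heading{Relations between the numbers $t_i$}

Melchior \cite{Me} proved that
\begin{equation}\label{melchior}
t_2\ge 3+\sum_{i\ge4}(i-3)t_i ,
\end{equation}
which is equivalent to $f\le 2v-2$. Further inequalities for straight lines come from algebraic geometry \cite{Hi,La}; their extension to pseudolines is discussed in \cite{dBP}. Shnurnikov \cite{Sh} proved combinatorially that, when no multiplicity exceeds $n-3$,
\begin{equation}\label{shnurnikov}
t_2+\tfrac32t_3\ge 8+\sum_{i\ge4}\bigl(2i-\tfrac{15}2\bigr)t_i .
\end{equation}

Less is known about the sharpness of such inequalities for large $n$. Cubic curves give $t_3=n^2/6-O(n)$, which is best possible \cite{BGS,GT}. For fourfold points, (\ref{count}) and (\ref{melchior}) give $t_4\le n^2/14$. The straight-line construction of \cite{SS} has $m=4$ and $t_4=n^{2-o(1)}$.

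\heading{Bounds for the number of regions and Dirac's problem}

Martinov \cite{Ma} found all possible values of $f$ for given $n$. Proofs of his theorem use lower bounds for $f$ in terms of $n$ and $m$. Shnurnikov \cite{Sh} derived such bounds from linear inequalities for the $t_i$, among them
\begin{equation}\label{shf}
f\ge \frac{2(n^2-n+2m)}{m+3}.
\end{equation}
For comparison, the sides and axes of symmetry of a regular polygon give $f=n^2/4+O(n)$, with $m=n/2$.

The strong Dirac conjecture, which goes back to \cite{Di}, says that $r\ge n/2-O(1)$ for straight lines. Langer's inequality gives $r>n/3$ in that case \cite{Han}. Lund, Purdy and Smith \cite{LPS} disproved the conjecture for pseudolines by examples with $r\le 4n/9$. We know of no smaller constant in the literature.

\heading{Results and sources of the method}

Section~\ref{main} reduces every linear extremal problem for the $t_i$, with $m$ fixed and $n\to\infty$, to periodic arrangements. Section~\ref{linear} sharpens (\ref{shnurnikov}) and finds all asymptotically possible triples $(t_2,t_3,t_4)$ for $m=4$. Section~\ref{regions} finds the asymptotic minima of $f$, $v$ and $r$ for $m=4$ and $m=6$. It also shows that $f$ can be as small as $0.248\,n^2$ and $r$ as small as $0.371\,n$. The minima for $m=5$ and $m\ge7$ are shown to have limits, but we do not evaluate them. The constructions concern pseudolines only and say nothing about Dirac's conjecture for straight lines.

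The construction uses a minimax theorem of Lins \cite{Li} and Steiner symmetrization. Treating a system of curves as a discrete Finsler metric, with the number of crossings as area, is familiar from work on filling inequalities \cite{Iv,Co}. Folding a surface onto the plane goes back to Zalgaller \cite{Za}. The converse differentiates height functions, as in the variational theory of tilings \cite{CKP}.

\section{The theorem on periodic arrangements}\label{main}

\begin{definition}
A periodic arrangement is a locally finite family of two-way infinite simple polygonal curves in $\R^2$, invariant under a lattice of translations, with the following properties. Each curve is preserved by a nonzero translation of the lattice, whose direction is called the direction of the curve. At least two directions occur. Curves of the same direction are disjoint. Curves of different directions have exactly one common point and cross there.
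\end{definition}

For a periodic arrangement $\Per$, let $t_i(\Per)$ be the number of $i$-fold points per unit area, and put
\[
\tau_i(\Per)=\frac{t_i(\Per)}{\sum_j j(j-1)t_j(\Per)} .
\]

\begin{theorem}\label{transfer}
Fix $m\ge2$.

{\rm(a)} For all real $\alpha_2,\dots,\alpha_m$,
\[
\lim_{n\to\infty}\ \frac1{n^2}\min_{\A\in\Arr(n,m)}\sum_i\alpha_it_i(\A)=\inf_{\Per}\sum_i\alpha_i\tau_i(\Per),
\]
where $\Per$ runs over the periodic arrangements with multiplicities at most $m$. In particular, $\sum\alpha_it_i\ge-o(n^2)$ holds on $\Arr(n,m)$ if and only if $\sum\alpha_it_i(\Per)\ge0$ for all such $\Per$.

{\rm(b)} We have
\[
\lim_{n\to\infty}\ \frac1n\min_{\A\in\Arr(n,m)}r(\A)=\lim_{n\to\infty}\ \frac1{n^2}\min_{\A\in\Arr(n,m)}e(\A).
\]
\end{theorem}

Part (a) follows from Lemmas \ref{construction} and \ref{converse} below. Part (b) is proved at the end of Section~\ref{regions}.

Both directions of (a) use the following way of removing superfluous crossings. Two edge-disjoint paths through a vertex of degree four either cross or touch there. Touching points are always pulled apart at the end.

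\begin{lemma}\label{uncross}
Let $G$ be the graph formed by finitely many curves whose only multiple points are double crossings.

{\rm(a)} Suppose that the curves are closed and lie in $\RP^2$, and that every one-sided closed curve avoiding the vertices meets $G$ at least $n$ times. Then $G$ contains $n$ edge-disjoint one-sided cycles, any two of which cross exactly once.

{\rm(b)} Suppose that the curves lie in a disc and have distinct ends on its boundary. Then $G$ contains edge-disjoint simple paths joining the same pairs of ends, any two of which cross at most once.
\end{lemma}

\begin{proof}
(a) Lins' theorem \cite{Li} concerns a graph in $\RP^2$ with all degrees even. It states that the greatest number of edge-disjoint one-sided cycles equals the least number of intersections of the graph with a one-sided closed curve avoiding the vertices. Hence $G$ contains $n$ edge-disjoint one-sided closed trails. Choose them with the fewest edges and, subject to that, with the fewest crossings.

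Each trail is a simple cycle, since a repeated vertex would split off a shorter one-sided trail. Suppose that two of the cycles cross at two points. These points divide the cycles into arcs $A_1,A_2$ and $B_1,B_2$. Exactly one of $A_1\cup B_1$ and $A_1\cup B_2$ is one-sided, say the first. Then $A_2\cup B_2$ is one-sided too. The two new trails have the same edges as the old ones and two crossings fewer, a contradiction. Finally, any two one-sided cycles cross at least once.

(b) Make the same extremal choice. If two paths cross at two points, exchanging their portions between these points again removes two crossings.
\end{proof}

To {\it resolve} an $i$-fold point is to replace it, inside a small disc, by $i$ chords with $\binom i2$ double points. Suppose that Lemma~\ref{uncross} is applied after all multiple points have been resolved. Call a double point {\it lost} if it is not a crossing of two of the new curves. Call an original vertex {\it intact} if none of its double points is lost. The new curves run straight through the disc of an intact $i$-fold point, so this disc can be contracted back to an $i$-fold point. We always do so.

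\medskip\noindent{\it Necessity.}
By a {\it body} we mean a compact convex set $K=-K$ in $\R^2$ of positive area $|K|$. It defines the norm $\|z\|_K=\max_{\xi\in K}\langle\xi,z\rangle$. Write $L_K$ for the length of a path in this norm. We say that a continuous map $\Psi:\R^2\to\R^2$ {\it turns $K$ into $H$} if there is a constant $C$ such that
\[
L_K(\Psi\circ\gamma)\ge\|q-p\|_H-C
\]
for all points $p,q$ and every path $\gamma$ from $p$ to $q$. The identity turns $K$ into $K$.

In any orthonormal coordinates $(x,y)$, define the fold $\varphi_w$ and the Steiner symmetral $SH$ by
\[
\varphi_w(x,y)=(\operatorname{dist}(x,2w\Z),\,y),\qquad
SH=\bigl\{\bigl(\tfrac{a-a'}2,b\bigr):(a,b),(a',b)\in H\bigr\}.
\]
The set $SH$ is a body of the same area as $H$.

\begin{lemma}\label{fold}
If $\Psi$ turns $K$ into $H$ and $\eps>0$, then $\Psi\circ\varphi_w$ turns $K$ into $(1-\eps)SH$ for all large $w$.
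\end{lemma}

\begin{proof}
Let $\gamma$ join $p$ to $q$. We may assume that $x(p)\le x(q)$. Cut $\gamma$ where it first reaches each of the lines $x\in w\Z$ lying between $p$ and $q$. This gives at most $|q-p|/w+2$ parts, each with both ends in one strip. On the strips, $\varphi_w$ is alternately a translation and a reflection.

Choose $(a,b),(a',b)\in H$ so that the point $(\frac{a-a'}2,b)$ attains $\|q-p\|_{SH}$. Consider a part with displacement $(X,Y)$. Its image under $\Psi\circ\varphi_w$ has $K$-length at least $aX+bY-C$ on a strip of the first kind, and at least $-a'X+bY-C$ on a strip of the second kind. The sums of $X$ over the two kinds differ by at most $w$. The total length is therefore at least
\[
\|q-p\|_{SH}-O(w)-C\bigl(|q-p|/w+2\bigr).
\]
For large $w$ we have $C|q-p|/w\le\eps\|q-p\|_{SH}$.
\end{proof}

We shall use the following observation twice.

\smallskip\noindent
$(*)$ If a space is covered by $k$ closed sets, then every path can be cut into at most $k$ parts, each having both ends in one of the sets.

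\smallskip\noindent
Indeed, choose a set that contains the initial point and some later point of the path. Cut at the last visit to this set, and repeat.

\begin{lemma}\label{sphere}
Let $K,K'$ be bodies and let $\eps>0$. There are a continuous map $\Phi:S^2\to\R^2$ with $\Phi(-p)=\Phi(p)$ and a centrally symmetric decomposition of the unit sphere $S^2$ into finitely many closed pieces with the following properties.

{\rm(i)} On each piece, $\Phi$ is an area-preserving homeomorphism onto a convex set with piecewise analytic boundary.

{\rm(ii)} If $p_s=-p_0$ and any two consecutive points of $p_0,\dots,p_s$ lie in a common piece, then
\[
\sum_{j=1}^s\|\Phi(p_j)-\Phi(p_{j-1})\|_K\ge(1-\eps)\sqrt{\pi|K|},
\]
and the same holds with $K'$ in place of $K$.
\end{lemma}

\begin{proof}
Repeated Steiner symmetrizations bring any body arbitrarily close to the centred disc of the same area \cite[\S10.3]{Sc}. Do this first for $K$, and then continue until it has been done for the image of $K'$. A centred disc contained in a body stays inside all its symmetrals. So, for any $\eta>0$, Lemma~\ref{fold} gives a composition $\Psi$ of folds that turns $K$ into the disc of radius $R=(1-\eta)\sqrt{|K|/\pi}$, and does the corresponding thing to $K'$. Replacing $\Psi(z)$ by $\Psi(\lambda z)/\lambda$ with $\lambda$ large makes the additive constant $C$ as small as we wish.

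Let $\theta$ be the latitude and $\psi$ the longitude on $S^2$. Take a large integer $M$ and put
\[
\sigma(\psi)=\operatorname{dist}\bigl(\psi,\tfrac\pi M\Z\bigr),\qquad
\Phi_0(\theta,\psi)=\bigl(|\theta|,\ \sigma(\psi)\cos\theta\bigr).
\]
Then $\Phi_0(-p)=\Phi_0(p)$. The equator and the meridians $\psi\in\frac{\pi}{2M}\Z$ cut the sphere into $8M$ triangles. Each is mapped homeomorphically onto the convex set
\[
0\le x\le\tfrac\pi2,\qquad 0\le y\le\tfrac\pi{2M}\cos x .
\]
In the orthonormal coframe $(d\theta,\cos\theta\,d\psi)$, the differential of $\Phi_0$ is triangular, with diagonal entries $\pm1$ and remaining entry $-\sigma\sin\theta$. So $\Phi_0$ preserves area on each triangle. Moreover, for $p,q$ in one triangle,
\[
\operatorname{dist}(p,q)\le\bigl(1+\tfrac\pi{2M}\bigr)\,|\Phi_0(p)-\Phi_0(q)| .
\]

Put $\Phi=\Psi\circ\Phi_0$. The map $\Psi$ is an isometry on each cell of a locally finite decomposition of the plane into convex polygons. Subdividing the triangles accordingly gives the pieces, and proves (i).

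For (ii), join $p_{j-1}$ to $p_j$ inside their piece by the path that $\Phi$ maps to a straight segment. This gives a path $\gamma$ between antipodal points, and the sum in (ii) equals $L_K(\Phi\circ\gamma)$. Apply $(*)$ to $\gamma$ and the $8M$ triangles. The spherical distances between consecutive cut points add up to at least $\pi$, so
\[
L_K(\Phi\circ\gamma)\ge\frac{\pi R}{1+\pi/(2M)}-8MC .
\]
Choose $\eta$ small, $M$ large, and then $C$ small. The same argument applies to $K'$.
\end{proof}

Let $\Per$ be a periodic arrangement with unit direction vectors $u_1,\dots,u_q$. Number the curves of direction $u_a$ consecutively. By periodicity there is a vector $\xi_a\perp u_a$ such that the $j$-th curve stays within a bounded distance, independent of $j$, of the line $\langle\xi_a,z\rangle=j$. Put $K=\sum_a[-\xi_a,\xi_a]$. Then the number of curves separating two points $z,z'$ is
\begin{equation}\label{sep}
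\sum_a|\langle\xi_a,z'-z\rangle|+O(1)=\|z'-z\|_K+O(1).
\end{equation}
The number of crossing pairs of curves per unit area is
\begin{equation}\label{area}
\sum_i\binom i2t_i(\Per)=\sum_{a<b}|\det(\xi_a,\xi_b)|=\frac{|K|}4 .
\end{equation}

\begin{lemma}\label{construction}
If $\Per$ has multiplicities at most $m$, then there are $\A_n\in\Arr(n,m)$ with $t_i(\A_n)=(\tau_i(\Per)+o(1))n^2$ for all $i$.
\end{lemma}

\begin{proof}
Fix a small $\eps>0$, and take $\Phi$ from Lemma~\ref{sphere}. The second body $K'$ plays no part yet. Constants in $O(\cdot)$ depend only on $\Per$, and those in $O_\Phi(\cdot)$ may also depend on $\Phi$. Put
\[
N=\frac{n}{(1-2\eps)\sqrt{\pi|K|}} .
\]

{\it Step 1.} Let $\Gamma\subset\RP^2$ be the preimage of $\Per$ under $N\Phi+z_0$, where $z_0$ is generic. The images of the boundaries of the pieces avoid the vertices of $\Per$. They meet its curves transversally, in $O_\Phi(N)$ points, none of which is the image of a corner of a piece. At each of these boundary points, one arc of $\Gamma$ arrives from each side. So $\Gamma$ is a system of closed curves, and its multiple points are the preimages of those of $\Per$.

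The area of $\RP^2$ is $2\pi$. Hence $\Gamma$ has $2\pi N^2t_i(\Per)+O_\Phi(N)$ points of multiplicity $i$. By (\ref{area}), for large $n$ this number is $(\tau_i+O(\eps))n^2$, and the number of crossing pairs is $(\frac12+O(\eps))n^2$.

{\it Step 2.} Consider a one-sided closed curve that avoids the vertices of $\Gamma$. It lifts to a path between antipodal points of $S^2$. Cut this path by $(*)$, applied to the pieces, at points $p_0,\dots,p_s$. The image of each part meets every curve of $\Per$ that separates its ends. By (\ref{sep}) and Lemma~\ref{sphere}(ii), the closed curve meets $\Gamma$ at least
\[
N\sum_j\|\Phi(p_j)-\Phi(p_{j-1})\|_K-O_\Phi(1)\ge\frac{1-\eps}{1-2\eps}\,n-O_\Phi(1)\ge n
\]
times when $n$ is large.

This remains true after all multiple points are resolved. Indeed, a path through the disc of a resolved point meets every chord separating its ends, and a path around the disc on the shorter side meets no more.

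{\it Step 3.} Lemma~\ref{uncross}(a) now gives $n$ pseudolines with $\binom n2$ crossings. By Step~1, only $O(\eps)n^2$ double points are lost. After contracting the discs of the intact vertices, we obtain an arrangement in $\Arr(n,m)$ with $t_i\ge(\tau_i-O(\eps))n^2$ for all $i$. The reverse inequalities follow from (\ref{count}) and $\sum i(i-1)\tau_i=1$. Let $\eps$ tend to zero slowly with $n$.
\end{proof}

\noindent{\it Sufficiency.}
Call a periodic arrangement {\it framed} if it is obtained as follows. Take a periodic arrangement $\St$ of straight lines with only double points, whose fundamental domain is a square. In every copy of the square, redraw the chords in the same way. The ends stay fixed, and two new chords cross once if the old ones did and are disjoint otherwise.

\begin{lemma}\label{converse}
Suppose that $\liminf n^{-2}\min_{\Arr(n,m)}\sum\alpha_it_i<\beta$. Then there is a framed periodic arrangement $\Per$, with multiplicities at most $m$, such that $\sum\alpha_i\tau_i(\Per)<\beta$.
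\end{lemma}

\begin{proof}
Replacing $\alpha_i$ by $\alpha_i-\beta i(i-1)$, we may assume that $\beta=0$. Call $\alpha_i$ the {\it weight} of an $i$-fold point. We have arrangements with $n\to\infty$ and total weight at most $-c_0n^2$, where $c_0>0$.

{\it Step 1.} Draw each arrangement as a wiring diagram \cite{Go}, that is, as $n$ graphs of continuous functions. Divide the wires into $M$ consecutive classes of size $n/M+O(1)$, from bottom to top at the far left. Resolve every vertex that contains two wires of one class. Then replace each crossing within a class by a touching of two graphs, and pull it apart. The total weight changes by $O(n^2/M)$. Fix $M$ so that it remains at most $-c_0n^2/2$.

The curves of one class are now disjoint; number them upwards. At every crossing of classes $a<b$, the curve of class $a$ passes upwards through that of class $b$. Hence any two curves of different classes still cross exactly once.

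{\it Step 2.} For a region, let $h_a$ be the number of curves of class $a$ below it, and put
\[
Z=(X,Y)=\Bigl(\sum_ah_a,\ \sum_aah_a\Bigr).
\]
Take points in two regions, and let $\Delta$ denote the increment from the left point to the right one. Suppose that $\Delta h_a>0>\Delta h_b$. Then some curve of class $b$ passes upwards through some curve of class $a$ between the two points, so $b<a$. Consequently there is a half-integer $s\in[\frac12,M+\frac12]$ such that $(a-s)\Delta h_a\ge\frac12|\Delta h_a|$ for all $a$. Summing gives
\begin{equation}\label{lip}
\sum_a|\Delta h_a|\le2(\Delta Y-s\Delta X)\le C_M|\Delta Z| .
\end{equation}

So $h_a/n$ is a Lipschitz function of $Z/n$, uniformly in $n$. Extend these functions to the plane with the same Lipschitz constant. Along a subsequence they converge locally uniformly to functions $g_a$.

Assign to each vertex the value of $Z$ at an adjacent region. Put a mass equal to $n^{-2}$ times its weight at the point $Z/n$. By (\ref{lip}), the vertices whose values of $Z$ lie in a disc of radius $\rho\ge1$ belong to $O(\rho)$ curves, so there are $O(\rho^2)$ of them. Along a further subsequence, the signed measures therefore converge to a measure $\nu$ of bounded density and negative total mass.

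By the theorems of Lebesgue and Rademacher, there is a point $z_0$ with three properties: it is a Lebesgue point at which the density of $\nu$ is negative, it is a density point of the support of $\nu$, and all $g_a$ are differentiable there. On the support we have $(\sum g_a,\sum ag_a)(z)=z$ and $0\le g_a\le1/M$. Hence there are classes $a,b$ whose gradients at $z_0$ are independent, and $g_a(z_0),g_b(z_0)\in(0,1/M)$.

{\it Step 3.} Fix $\eps>0$. Take $\delta$ small and then $n$ large, and put $N=\lfloor\delta n\rfloor$. Let $Q$ be the union of the regions for which both of the numbers
\[
x=h_a-\lfloor ng_a(z_0)\rfloor,\qquad y=h_b-\lfloor ng_b(z_0)\rfloor
\]
lie in $[0,N)$. It is a quadrilateral bounded by two curves of class $a$ and two of class $b$.

Let $\Pi$ be the parallelogram that the linearization of $(g_a,g_b)-(g_a,g_b)(z_0)$ at $z_0$ maps onto $[0,\delta]^2$. Consider the regions with $Z/n$ in the disc about $z_0$ of radius $2\operatorname{diam}\Pi$. By differentiability, such a region lies in $Q$ exactly when $Z/n\in\Pi$, apart from regions with $Z/n$ within $\eps\delta$ of $\partial\Pi$. Some of them do lie in $Q$, since $\nu(\Pi)<0$. As $Q$ is connected and $Z$ changes by $O(1)$ across an edge, all regions of $Q$ have $Z/n$ in this disc. It follows that:
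\begin{itemize}
\item on $Q$, each $h_c$ differs by at most $\eps N$ from an affine function $\lambda_c(x,y)$ whose linear part is independent of $\eps,\delta,n$;
\item the total weight of the vertices inside $Q$ is at most $-c_1N^2$, where $c_1>0$ is independent of $\eps$ when $\eps$ is small.
\end{itemize}
The constants in $O(\cdot)$ below are also independent of $\eps,\delta,n$.

{\it Step 4.} Identify $Q$ with $[0,N]^2$ so that the coordinates of each boundary point are within $1$ of the values $(x,y)$ of the adjacent region. A curve crosses each bounding curve at most once, so it meets $Q$ in at most one chord.

Round both slopes of every $\lambda_c$ to multiples of $1/N$, and perturb the constant terms generically. This changes $\lambda_c$ by $O(1)$ on the square. For the nonconstant $\lambda_c$, the lines $\lambda_c\in\Z$ form an arrangement $\St$ with period lattice $N\Z^2$ and only double points.

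We match the $s$-th curve of class $c$ with the line $\lambda_c=s$. A class with constant $\lambda_c$ has only $O(\eps N)$ chords, and these are left unmatched. In the other classes, leave unmatched the values $s$ within $3\eps N$ of a value of $\lambda_c$ at a corner of the square. For any other $s$ in the range of $\lambda_c$ on the square, the part of the boundary where $|\lambda_c-s|\le2\eps N$ consists of two arcs of length $O(\eps N)$. Each arc contains one end of the curve and one end of the straight chord. Thus all but $O(\eps N)$ chords on either side are matched, and matched ends are $O(\eps N)$ apart.

{\it Step 5.} Delete the unmatched chords of $Q$ and shrink $Q$ slightly inside the square. In the resulting collar, extend each remaining chord to the ends of its straight partner. Also draw in the collar curves joining the ends of the unmatched straight chords. A boundary arc of length $O(\eps N)$ contains $O(\eps N)$ ends of matched chords, so this takes $O(\eps N^2)$ new crossings.

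Two chords of $Q$ cross exactly when their ends interlace. For all but $O(\eps N^2)$ pairs, this agrees with their straight partners. So, after resolving all multiple points, the drawing has at most $T+O(\eps N^2)$ crossings, where $T$ is the number of crossings of $\St$ in the square.

Apply Lemma~\ref{uncross}(b). By parity, two new chords cross exactly when the straight ones do. Hence $T$ crossings survive and $O(\eps N^2)$ are lost. Restore the intact vertices and repeat the square periodically. The result is a framed arrangement with multiplicities at most $m$. Its weight per square is at most $-c_1N^2+O(\eps N^2)$, which is negative for small $\eps$.
\end{proof}

Lemma~\ref{construction} shows that the upper limit in Theorem~\ref{transfer}(a) is at most the infimum. Lemma~\ref{converse} shows that the lower limit is at least the infimum. This proves part (a).

\section{Linear inequalities for the numbers $t_i$}\label{linear}

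The next inequality implies (\ref{shnurnikov}) whenever there are at least two vertices of multiplicity three or more. It is a projective counterpart of the bound $\mathrm{cr}\ge2e-7v+14$ of Pach and T\'oth \cite{PT} for graphs. The two geometric observations in its proof are taken from \cite{Sh}.

\begin{theorem}\label{sharp}
If no multiplicity exceeds $n-3$, then
\begin{equation}\label{new}
t_2+t_3\ge7+\sum_{i\ge4}(2i-7)t_i .
\end{equation}
\end{theorem}

\begin{proof}
Call an edge {\it simple} if both its ends are double points.

First, a simple edge $AB$ cannot lie between two triangles. Otherwise both triangles would have the same third vertex $C$. The pseudoline $AC$ would then have only the vertices $A$ and $C$, so $C$ would have multiplicity $n-1$.

Second, let $ABCD$ be a quadrilateral region all of whose vertices are double. Then the regions across $AB$ and $CD$ cannot both be triangles. Otherwise both would have the same third vertex $H$. The pseudoline $BC$ would have only the vertices $B,C,H$, so $H$ would have multiplicity $n-2$.

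Give a region with $j$ sides and $d$ double vertices the charge $5j-14-d$. By (\ref{count}), the total charge is
\[
10e-14f-4t_2=2\Bigl(t_2+t_3-7-\sum_{i\ge4}(2i-7)t_i\Bigr).
\]
Let each triangle take one unit from its neighbour across each of its simple edges. By the first observation, triangles give nothing away. A triangle starts with $1-d$ and receives at least $d-1$. A region with $j\ge5$ keeps at least $3j-14>0$. A quadrilateral starts with $6-d\ge2$ and gives away at most two units: for $d\le3$ it has at most two simple edges, and for $d=4$ the second observation applies. So all final charges are nonnegative.
\end{proof}

For multiplicities at most four, Melchior's inequality is the only asymptotic restriction.

\begin{theorem}\label{four}
The limits of $(t_2,t_3,t_4)/n^2$ along sequences of arrangements in $\Arr(n,4)$ with $n\to\infty$ are exactly the points of the triangle
\[
x_2,x_3,x_4\ge0,\qquad 2x_2+6x_3+12x_4=1,\qquad x_2\ge x_4 .
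\]
The greatest value of $t_4$ over all arrangements of $n$ pseudolines is $(\frac1{14}+o(1))n^2$, and it is attained asymptotically with $m=4$.
\end{theorem}

\begin{proof}
The restrictions follow from (\ref{count}) and (\ref{melchior}). So does the bound $t_4\le n^2/14$, for any $m$.

Let $E\subset\Z$ be a periodic set of density $\beta\in[0,1]$. The lines
\[
x\in\Z,\qquad y\in\Z,\qquad x+y\in\Z,\qquad x-y\in E
\]
form a periodic arrangement with $(t_2,t_3,t_4)=(\beta,1-\beta,\beta)$. By Lemma~\ref{construction}, the whole side of the triangle from $(0,\frac16,0)$ to $(\frac1{14},0,\frac1{14})$ consists of limits. Resolving the same proportion of the triple and of the fourfold points moves any such limit along a straight segment to the third vertex $(\frac12,0,0)$.
\end{proof}

\section{Sharp bounds for the number of regions}\label{regions}

By Theorem~\ref{transfer}(a) and (\ref{count}), the limit
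\[
\phi_m=\lim_{n\to\infty}\ n^{-2}\min_{\Arr(n,m)}f
\]
exists for every $m$.

\begin{theorem}\label{values}
We have
\[
\phi_3=\frac13,\qquad\phi_4=\frac27,\qquad\frac4{15}\le\phi_5\le\frac5{18},\qquad\phi_6=\frac14,\qquad\phi_{12}\le\frac{22}{89}.
\]
For $m=3,4,6$, the minima over $\Arr(n,m)$ satisfy
\[
\min v=\bigl(\tfrac12\phi_m+o(1)\bigr)n^2,\qquad \min r=\bigl(\tfrac32\phi_m+o(1)\bigr)n .
\]
In particular, the constant in Dirac's problem is $3/7$ for $m=4$ and $3/8$ for $m=6$. For $m=12$ we have
\[
\min v\le\bigl(\tfrac{11}{89}+o(1)\bigr)n^2,\qquad \min r\le\bigl(\tfrac{33}{89}+o(1)\bigr)n .
\]
\end{theorem}

The case $m=3$ is classical. The theorem shows that (\ref{shf}) is asymptotically sharp for $m=4$, and is not for $m=5,6$. Since $22/89<1/4$, it also shows that pseudolines with bounded multiplicities can have fewer regions than the arrangements of the regular polygons.

\begin{proof}
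For the lower bounds we follow the method of \cite{Sh}. By (\ref{count}),
\begin{align*}
3(f-1)-n(n-1)&=t_2 &&(m=3),\\
7(f-1)-2n(n-1)&=3(t_2-t_4)+2t_3 &&(m=4),\\
15(f-1)-4n(n-1)&=6(t_2+t_3-t_4-3t_5)+(t_2-t_4-2t_5)+4t_4 &&(m=5),\\
4(f-1)-n(n-1)&=2(t_2+t_3-2t_5-5t_6) &&(m=6).
\end{align*}
For $n\ge9$ the right sides are nonnegative by (\ref{melchior}) and (\ref{new}). Further, $v\ge f/2+1$, and so $nr\ge e=v+f-1\ge3f/2$.

For the upper bounds, take a finite set $\Xi\subset\Z^2$ and the lines $\langle\xi,z\rangle\in\Z$ for $\xi\in\Xi$. We use
\begin{align*}
\Xi_3&=\{(1,0),(0,1),(1,1)\},\qquad \Xi_4=\Xi_3\cup\{(1,-1)\},\\
\Xi_5&=\{(1,0),(0,1),(2,2),(2,1),(1,2)\},\qquad \Xi_6=\Xi_4\cup\{(2,1),(1,2)\},\\
\Xi_{12}&=\{(2,0),(0,2),(2,2),(1,-1),(2,1),(1,2),\\
&\qquad(3,1),(3,2),(2,3),(1,3),(1,-2),(2,-1)\}.
\end{align*}
The sets $\Xi_3,\Xi_4,\Xi_6$ give the three affine reflection arrangements; see \cite{Cu} for related simplicial arrangements. The counts per unit square are as follows.
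\[
\begin{array}{c|l|c|c|c|c}
 &\text{nonzero }t_i&\sum i(i-1)t_i&\sum(i-1)t_i&\sum t_i&\sum it_i\\\hline
\Xi_3&t_3=1&6&2&1&3\\
\Xi_4&t_2=t_4=1&14&4&2&6\\
\Xi_5&t_2=t_3=2,\ t_5=1&36&10&5&15\\
\Xi_6&t_2=3,\ t_3=2,\ t_6=1&48&12&6&18\\
\Xi_{12}&\begin{array}{@{}l@{}}t_2=24,\ t_3=32,\ t_4=6,\\ t_6=3,\ t_{12}=1\end{array}&534&132&66&198
\end{array}
\]
To verify the last row, note that the determinants of pairs from $\Xi_{12}$ are at most $8$ in absolute value. So every vertex has order at most $8$ in $\R^2/\Z^2$. Testing the congruences $\langle\xi,z\rangle\in\Z$ gives
\[
\begin{array}{l|cccccccc}
\text{order}&1&2&3&4&5&6&7&8\\\hline
\text{number of vertices}&1&3&8&6&12&12&12&12\\
\text{multiplicity}&12&6&3&4&3&2&3&2
\end{array}
\]
These vertices account for $267$ crossing pairs, which equals $\sum|\det(\xi,\xi')|$ over the pairs in $\Xi_{12}$.

Lemma~\ref{construction} now gives the upper bounds for $f$, $v$ and $e$. Theorem~\ref{transfer}(b) gives those for $r$.
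\end{proof}

\heading{Completion of the proof of Theorem \ref{transfer}}

It remains to spread the vertices evenly among the pseudolines. We keep the notation $u_a$, $\xi_a$, $K$ introduced before (\ref{sep}).

The {\it ratio} of a curve of $\Per$ is the number of its vertices per period divided by the number of curves crossing it per period. Let $\rho_a$ be the largest ratio among the curves of direction $u_a$. Put
\[
w_a=\frac2{|K|}\sum_b|\det(\xi_a,\xi_b)|,\qquad \rho(\Per)=\sum_aw_a\rho_a .
\]
By (\ref{area}), $w_a$ is the proportion of ordered crossing pairs whose first curve has direction $u_a$. So if each $\rho_a$ is replaced by the mean ratio in its direction, the sum $\rho(\Per)$ becomes $\sum i\tau_i(\Per)$.

\begin{lemma}\label{degree}
If $\Per$ has multiplicities at most $m$, then
\[
\min_{\Arr(n,m)}r\le(\rho(\Per)+o(1))n .
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho(\Per)$. For small $\delta>0$ put
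\[
K'=\{\xi:\ |\langle\xi,u_a\rangle|\le(1-\delta\rho_a)\|u_a\|_K\ \text{ for all }a\}.
\]
The polygon $K$ has two sides of length $2|\xi_a|$ with normals $\pm u_a$, and $|\xi_a|\,\|u_a\|_K=w_a|K|/2$. Hence
\[
|K'|=\bigl(1-2\delta\rho+O(\delta^2)\bigr)|K| .
\]
Carry out the construction of Lemma~\ref{construction} with this $K'$ and with $\eps=\delta^4$.

Each resulting pseudoline $\ell$ is a one-sided closed walk in $\Gamma$. Cut it at every visit to a vertex that is not intact, and at every passage from one piece to another. Let $k(\ell)$ be the number of arcs obtained. The walks are edge-disjoint, so $\sum_\ell k(\ell)=O(\delta^4n^2)$ for large $n$. Therefore $k(\ell)\le\delta^2n$ for all but $O(\delta^2n)$ pseudolines. Fix such an $\ell$.

Each arc is mapped into a single curve of $\Per$. Suppose that this curve has direction $u_a$, and that the image of the arc has displacement $z$, contains $d$ vertices and is crossed by $c$ curves. Then $z$ is within $O(1)$ of a multiple of $u_a$. Also $c=\|z\|_K+O(1)$ and $d\le\rho_ac+O(1)$. Hence
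\[
\|z\|_{K'}\le(1-\delta\rho_a)c+O(1)\le c-\delta d+O(1).
\]
Sum over the arcs. The vertices inside the arcs are intact, so $\sum c\le n-1$. By Lemma~\ref{sphere}(ii) for $K'$,
\[
\sum\|z\|_{K'}\ge(1-\eps)N\sqrt{\pi|K'|}\ge\bigl(1-\delta\rho-O(\delta^2)\bigr)n .
\]
It follows that $\sum d\le(\rho+O(\delta))n$. The cut points contribute only $O(k(\ell))$ further vertices. So $\ell$ has at most $(\rho+O(\delta))n$ vertices.

Deleting pseudolines never increases the number of vertices on the others. So we may start with $(1+O(\delta^2))n$ pseudolines and keep $n$ that are not exceptional. Finally let $\delta$ tend to zero.
\end{proof}

\begin{lemma}\label{equal}
Let $\Per$ be framed, with multiplicities at most $m$. For every $\eps>0$ there is a periodic arrangement $\Per'$, with multiplicities at most $m$, such that $\rho(\Per')\le\sum i\tau_i(\Per)+\eps$.
\end{lemma}

\begin{proof}
Let $\St$ be the underlying arrangement of straight lines, scaled so that its fundamental square is the unit square. Number its lines of each direction $u_a$ consecutively. Their orbits under $\Z^2$ are the residue classes modulo some integer $p_a$.

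Choose $\eta\in\Z^2$ orthogonal to no $u_a$, and consider the bands
\[
jL\le\langle\eta,z\rangle\le jL+w,\qquad j\in\Z .
\]
Here $w$ is a large constant and $L$ is an integer tending to infinity. Inside each band, erase the lines. Then join by a segment the point where each line enters the band to the point where the next line of the same direction leaves it.

For large $w$, these segments are nearly parallel to the lines they join. So curves of one family remain disjoint, and curves of different families still cross exactly once. Resolve the multiple points in the bands, periodically. In every unit square that meets no band, redraw the chords as in $\Per$. The result $\Per'$ is a periodic arrangement with lattice $L\Z^2$ and multiplicities at most $m$.

In successive gaps between the bands, a curve of the $a$-th family follows curves of $\Per$ from all $p_a$ orbits in turn, for equal distances. Only a proportion $O(1/L)$ of its crossings lie in squares meeting the bands. So its ratio is within $O(1/L)$ of the mean ratio of $\Per$ in direction $u_a$. The numbers $w_a$ also change by $O(1/L)$. Hence $\rho(\Per')=\sum i\tau_i(\Per)+O(1/L)$.
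\end{proof}

Now let $\beta$ exceed $\lim n^{-2}\min_{\Arr(n,m)}e$, a limit that exists by part (a). Lemma~\ref{converse} with $\alpha_i=i$ gives a framed $\Per$ with $\sum i\tau_i(\Per)<\beta$. By Lemmas \ref{equal} and \ref{degree}, $\min r\le\beta n$ for all large $n$. Since always $r\ge e/n$, part (b) follows. \hfill$\square$

\end{document}
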